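\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inv}{^{-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of equidistribution for expanding translates of curves under $(\SO(n,1))^k$}
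\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=(\SO(n,1))^k$ act with a dense orbit on a finite volume homogeneous space. L.~Yang proved that a nondegenerate analytic curve in this orbit equidistributes under a diagonal flow that expands the factors of $H$ at arbitrary positive rates. We give a short proof. By one matrix identity, a suitably short arc of the curve is expanded into a bounded translate of a long unipotent orbit segment. Using this once for each expansion rate, we deduce the theorem directly from the theorems of Ratner and of Dani and Margulis on one-parameter unipotent flows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Expanding translates of curves in homogeneous spaces}
Let $\Gamma$ be a lattice in a Lie group $G$, and let $\mu_G$ be the invariant probability measure on $X=G/\Gamma$. The following question goes back to Shah \cite{Shah1,Shah2,Shah3}, who applied it to hyperbolic geometry and to Diophantine approximation.

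\begin{problem}
Let $H\subset G$ be semisimple, let $\{a(t)\}$ be a diagonal flow in $H$, and let $x\in X$ have a dense $H$-orbit. For which curves $\phi$ in the expanding horospherical subgroup of $H$ does the parameter measure on $a(t)\phi(\cdot)x$ converge to $\mu_G$?
\end{problem}

L.~Yang \cite{LYang2} gave a sufficient condition for $H=(\SO(n,1))^k$. Our purpose is to give a simpler proof of his theorem.

\subsection{Main result}
Fix $n\ge2$ and $k\ge1$. We realize $\SO(n,1)$ as the identity component of the orthogonal group of $2x_0x_n-x_1^2-\dots-x_{n-1}^2$. For $t\in\R$ and a column vector $y\in\R^{n-1}$, put
\[
b(t)=\diag(e^{2t},\Id_{n-1},e^{-2t}),\qquad
u(y)=\begin{bmatrix}1&\sqrt2\,y^{\mathsf T}&\|y\|^2\\0&\Id_{n-1}&\sqrt2\,y\\0&0&1\end{bmatrix},\qquad
u^-(y)=u(y)^{\mathsf T}.
\]
Conjugation by $\diag(1,\sqrt2\,\Id_{n-1},1)$ turns these into the matrices of \cite{LYang2}. Let $H=(\SO(n,1))^k$, fix $\eta_1,\dots,\eta_k>0$, and put
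\[
a(t)=(b(\eta_1t),\dots,b(\eta_kt))\in H.
\]

\begin{definition}
For $y\in\R^{n-1}\setminus\{0\}$ let $y\inv=y/\|y\|^2$. Let $E=(\R^{n-1})^k$, and let $E^\times$ be the set of vectors in $E$ whose $k$ components are all nonzero. We apply $u$, $u^-$ and inversion componentwise. This gives homomorphisms $u,u^-:E\to H$ and a map $y\mapsto y\inv$ of $E^\times$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{LYang2}}]\label{thm:main}
Let $G$ be a Lie group containing $H$, let $\Gamma$ be a lattice in $G$, and let $x\in X=G/\Gamma$ have a dense $H$-orbit. Let $I$ be a compact interval and $\varphi=(\varphi_1,\dots,\varphi_k):I\to E$ an analytic curve. Suppose there is $s_0\in I$ such that $\varphi(s)-\varphi(s_0)\in E^\times$ for almost every $s\in I$, and such that the vectors
\begin{equation}\label{eq:span}
(\varphi(s_1)-\varphi(s_0))\inv-(\varphi(s_2)-\varphi(s_0))\inv\qquad(s_1,s_2\in I),
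\end{equation}
where defined, span $E$. Then for every $f\in C_c(X)$,
\[
\lim_{t\to+\infty}\frac1{|I|}\int_I f\big(a(t)u(\varphi(s))x\big)\dd s=\int_Xf\dd\mu_G .
\]
\end{theorem}

\begin{remark}\label{rmk:components}
We take $H$ connected, as is implicit in \cite{LYang2}. If $\SO(n,1)$ is read as the group with two components, then $X$ must be assumed connected, because the translated curves never change component. With that assumption our proof covers this reading too; see Remark~\ref{rmk:disconnected}.
\end{remark}

\subsection{Related results}
The case $k=1$ is due to Shah \cite{Shah1,Shah2} for $G=\SO(m,1)$, and to L.~Yang \cite{LYang1} for general $G$. After \cite{LYang2}, P.~Yang \cite{PYang} treated analytic curves in semisimple algebraic groups, and Shin \cite{Shin} treated smooth curves in products of groups $\SO(n_i,1)$. These two papers have a wider scope than ours, and both use geometric invariant theory.

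All these proofs analyse an arbitrary limit of the translated measures. They show that no mass escapes, find a unipotent group preserving the limit, and apply measure classification and linearization along the curve. In \cite{LYang2}, unequal rates $\eta_i$ require two further arguments: a perturbation of the diagonal group in linear representations, and an induction through quotients of $G$ by normal subgroups.

The closest precedent for our method is the work of Shah and P.~Yang \cite{ShahPYang} on the flow $\diag(t^n,t\inv,\dots,t\inv)$ in $\SL(n+1,\R)$. They rewrite the translate of a shrinking arc as a long polynomial trajectory, and discard exceptional base points by countability. Our first step carries their idea over to $H$ with equal rates. What we add is a way to repeat the step so as to reach arbitrary rates.

Three other debts should be recorded. The flows $a_\theta$ below are those through which the perturbation in \cite[\S4]{LYang2} passes; we run through them in the opposite order, and with measures instead of vectors. The second half of Lemma~\ref{lem:basic} is the equal-rate argument of \cite[\S4]{LYang2}, with the Bruhat decomposition in place of the $\SL(2,\R)$ lemma of \cite{ShahLYang}. Finally, Corollary~\ref{cor:stable} is close to a theorem of Aggarwal, Ghosh and Marklof \cite[\S2]{AGM} on random initial points, but we must allow unipotent flows that are not ergodic.

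\subsection{Outline of the proof}
We cap the rates at a level $\theta\ge0$, setting
\[
a_\theta(t)=\big(b(\min(\eta_1,\theta)t),\dots,b(\min(\eta_k,\theta)t)\big),
\]
and let $\theta$ increase through the set $\Theta=\{0,\eta_1,\dots,\eta_k\}$. At the start $a_\theta(t)=e$, and at the end $a_\theta(t)=a(t)$. If $\theta<\theta'$ are consecutive in $\Theta$, then up to a bounded factor, \emph{the $a_{\theta'}(t)$-translate of the curve is a long unipotent average of the $a_\theta(t)$-translate}.

For $\theta=0$ the unipotent orbits start on the original curve. Condition \eqref{eq:span} makes almost all of them dense, so they equidistribute. For $\theta>0$ the starting points are already equidistributed, and long unipotent averages preserve this property.

The only dynamical inputs are Theorems~\ref{thm:ratner} and \ref{thm:DM}, which are classical statements about one-parameter unipotent flows. Their proofs do rest on measure rigidity and linearization, but we never have to adapt those techniques to a curve. Thus we need no non-divergence estimate, $(C,\alpha)$-good functions, invariant theory or quotients of $G$.

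\subsection{Organization of the paper}
The relation between short arcs and unipotent orbits is proved in \S\ref{sec:arcs}. In \S\ref{sec:ratner} we apply the two quoted theorems to analytic families of unipotent flows. Condition \eqref{eq:span} is used in \S\ref{sec:basic}, and \S\ref{sec:conclusion} contains the induction on $\theta$.

\begin{notation}
Since $X$ is connected, the identity component of $G$ acts transitively on it. We replace $G$ by this component and $\Gamma$ by the stabilizer of $x$ in it. So $G$ is connected and $x=e\Gamma$. Lie algebras are denoted by Gothic letters, and $Y\in\mathfrak g$ is called \emph{nilpotent} if $\mathrm{ad}\,Y$ is nilpotent. Weak convergence of measures is tested against bounded continuous functions.

No $\varphi_i$ is constant, so $\varphi'(s)\in E^\times$ outside a finite set. Hence $I$ is, up to a finite set, a finite disjoint union of open intervals on which $\varphi'\in E^\times$. We fix one of them, call it $\Omega$, and let $\lambda$ be its normalized Lebesgue measure.
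\end{notation}

\section{Short arcs and unipotent orbits}\label{sec:arcs}

\subsection{Preliminaries on the group structure}
For $y\in\R^{n-1}\setminus\{0\}$ put
\[
J(y)=\begin{bmatrix}0&0&\|y\|^2\\0&\Id_{n-1}-2yy^{\mathsf T}/\|y\|^2&0\\\|y\|^{-2}&0&0\end{bmatrix}.
\]
The Bruhat decomposition of $u(y)$ is
\begin{equation}\label{eq:bruhat}
u(y)=u^-(y\inv)\,J(y)\,u^-(y\inv).
\end{equation}
To check it, rotate $y$ onto the first coordinate axis and multiply three $3\times3$ matrices. We also have
\begin{gather*}
b(t)u(y)b(-t)=u(e^{2t}y),\qquad b(t)u^-(y)b(-t)=u^-(e^{-2t}y),\\
b(t)J(y)=J(e^ty)=J(y)b(-t).
\end{gather*}
Multiplying \eqref{eq:bruhat} by $b(\log T)$, for $T>0$, therefore gives
\begin{equation}\label{eq:key}
b(\log T)\,u(y)=u^-(T^{-2}y\inv)\,J(Ty)\,u^-(y\inv).
\end{equation}
If $T$ is large and $\|y\|$ is comparable to $1/T$, only the last factor on the right is large. The same formulas hold in $H$ for $y\in E^\times$, with $J$ applied componentwise and with $b(t)$ replaced by
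\[
d(t)=(b(t),\dots,b(t)).
\]

\subsection{Passing from one rate to the next}

\begin{definition}
For $\theta\in\Theta$ and $s\in\Omega$, let $\xi_\theta(s)\in E$ have $i$th component $\varphi_i'(s)\inv$ if $\eta_i>\theta$, and $0$ otherwise. Define $N_\theta(s)\in\mathfrak h$ by
\[
\exp(\tau N_\theta(s))=u^-(\tau\xi_\theta(s))\qquad(\tau\in\R).
\]
\end{definition}

The map $N_\theta$ is analytic. Its values are nilpotent in the semisimple algebra $\mathfrak h$, and hence in $\mathfrak g$.

\begin{proposition}\label{prop:arcs}
Let $\theta<\theta'$ be consecutive elements of $\Theta$. For $t>0$ and $r\in[1,2]$ put
\[
T=e^{(\theta'-\theta)t},\qquad h=e^{-(\theta'+\theta)t}/r .
\]
For $s\in\Omega$ and $t$ large, define $\beta_t(r,s)\in H$ by
\begin{equation}\label{eq:arcs}
a_{\theta'}(t)\,u(\varphi(s+h))=\beta_t(r,s)\,\exp(rTN_\theta(s))\,a_\theta(t)\,u(\varphi(s)).
\end{equation}
As $t\to+\infty$, the maps $\beta_t$ converge uniformly on compact sets to a continuous map $\beta:[1,2]\times\Omega\to H$.
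\end{proposition}

\begin{proof}
Put $\Delta=\varphi(s+h)-\varphi(s)$, so that
\[
\beta_t(r,s)=a_{\theta'}(t)\,u(\Delta)\,a_\theta(-t)\,u^-(-rT\xi_\theta(s)).
\]
Fix $i$, and put $y=e^{2\theta t}\Delta_i=(\Delta_i/h)/(rT)$. All limits below are uniform for $(r,s)$ in a compact set.

If $\eta_i\le\theta$, the $i$th component of $\beta_t$ is $u(e^{2\eta_it}\Delta_i)$. It tends to the identity, because $\|e^{2\eta_it}\Delta_i\|\le\|y\|=O(1/T)$.

Otherwise $\eta_i\ge\theta'$. By \eqref{eq:key}, the $i$th component of $\beta_t$ is
\[
b(\log T)\,u(y)\,u^-\big(-rT\varphi_i'(s)\inv\big)
=u^-(T^{-2}y\inv)\,J(Ty)\,u^-\big(y\inv-rT\varphi_i'(s)\inv\big).
\]
We have $Ty\to\varphi_i'(s)/r\ne0$. So the first factor tends to the identity, and the second tends to $J(\varphi_i'(s)/r)$. For the third, note that $(\Delta_i/h)\inv$ is analytic in $(s,h)$ near $\Omega\times\{0\}$. It therefore equals $\varphi_i'(s)\inv+h\,c(s,h)$ with $c$ continuous, and
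\[
y\inv-rT\varphi_i'(s)\inv=rTh\,c(s,h)=e^{-2\theta t}c(s,h).
\]
This tends to $c(s,0)$ if $\theta=0$, and to $0$ if $\theta>0$.
\end{proof}

\section{The theorems of Ratner and Dani--Margulis}\label{sec:ratner}

If $L\subset G$ is a closed subgroup and $L\cap\Gamma$ is a lattice in $L$, then $Lx\cong L/(L\cap\Gamma)$ is a closed submanifold of $X$. We write $\mu_L$ for its $L$-invariant probability measure.

\begin{theorem}[{Ratner \cite[Theorems A and B]{Ratner2}, \cite[Theorem 1.1]{Ratner1}}]\label{thm:ratner}
There is a countable family $\cL$ of closed connected subgroups of $G$, each meeting $\Gamma$ in a lattice, with the following property. For every nilpotent $Y\in\mathfrak g$ there is $L\in\cL$ such that $Y\in\mathfrak l$ and $\overline{\exp(\R Y)x}=Lx$.
\end{theorem}

\begin{theorem}[{Dani and Margulis \cite[Theorem 2]{DM}}]\label{thm:DM}
Let $\Lambda$ be a lattice in a connected Lie group $L$, and let $\mu$ be the invariant probability measure on $L/\Lambda$. Let $Y_j\to Y$ be nilpotent elements of $\mathfrak l$, and suppose that $z\in L/\Lambda$ has a dense orbit under $\exp(\R Y)$. If $T_j\to+\infty$, then for every bounded continuous $f$ on $L/\Lambda$,
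\[
\frac1{T_j}\int_0^{T_j}f(\exp(\tau Y_j)z)\dd\tau\longrightarrow\int f\dd\mu .
\]
\end{theorem}

This is the special case of the cited theorem in which the base point is fixed. A point with a dense orbit is generic in the sense of \cite{DM}, since its orbit lies in no closed orbit of a proper closed subgroup.

\begin{lemma}\label{lem:family}
Let $M$ be a connected analytic manifold, and let $Y:M\to\mathfrak g$ be an analytic map with nilpotent values. There are $L\in\cL$ with $Y(M)\subset\mathfrak l$ and a null set $Z\subset M$ such that
\[
\int_1^2F\big(r,\exp(rT_jY(p_j))x\big)\dd r\longrightarrow\int_1^2\!\!\int F(r,z)\dd\mu_L(z)\dd r
\]
whenever $p_j\to p\in M\setminus Z$, $T_j\to+\infty$ and $F\in C_c([1,2]\times X)$.
\end{lemma}

\begin{proof}
By analyticity, each of the countably many sets $Y\inv(\mathfrak l)$, $L\in\cL$, is either null or all of $M$. Let $Z$ be the union of the null ones. For $p\notin Z$, let $L_p$ be the group that Theorem~\ref{thm:ratner} assigns to $Y(p)$. Since $p\in Y\inv(\mathfrak l_p)$, this set is all of $M$. Hence for $p,q\notin Z$,
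\[
L_qx=\overline{\exp(\R Y(q))x}\subset L_px .
\]
By symmetry the two orbits are equal. So $L_p=L$ does not depend on $p\notin Z$.

Apply Theorem~\ref{thm:DM} on $Lx$ to $Y(p_j)\to Y(p)$, with times $r_1T_j$ and $r_2T_j$, and subtract. For $f\in C_c(X)$ and $1\le r_1<r_2\le2$ we get
\[
\int_{r_1}^{r_2}f\big(\exp(rT_jY(p_j))x\big)\dd r\longrightarrow(r_2-r_1)\int f\dd\mu_L .
\]
The lemma follows, because $r\mapsto F(r,\cdot)$ is a uniform limit of step functions.
\end{proof}

Given an analytic map $N:\Omega\to\mathfrak g$ with nilpotent values and $F\in C_c([1,2]\times\Omega\times X)$, define
\[
\cA_TF(s,z)=\int_1^2F\big(r,s,\exp(rTN(s))z\big)\dd r,\qquad
\langle F\rangle=\int_1^2\!\!\iint F\dd\mu_G\dd\lambda\dd r .
\]
The next statement says that these averages preserve equidistribution. It does not assume that the flows $\exp(\R N(s))$ are ergodic.

\begin{corollary}\label{cor:stable}
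If probability measures $\nu_j$ on $\Omega\times X$ converge weakly to $\lambda\otimes\mu_G$ and $T_j\to+\infty$, then $\int\cA_{T_j}F\dd\nu_j\to\langle F\rangle$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:family} to $M=\Omega\times G$ and $Y(s,g)=\Ad(g\inv)N(s)$, noting that
\[
\exp(\tau N(s))\,gx=g\exp(\tau Y(s,g))\,x .
\]
Let $(s,g)\notin Z$. Any sequence tending to $(s,gx)$ can be written as $(s_j,g_jx)$ with $g_j\to g$. The lemma and the uniform continuity of $F$ give
\[
\cA_{T_j}F(s_j,g_jx)\longrightarrow\int_1^2\!\!\int F(r,s,gz)\dd\mu_L(z)\dd r ,
\]
and this limit does not depend on the sequence. The image of $Z$ in $\Omega\times X$ is null. So for $(\lambda\otimes\mu_G)$-almost every point $\omega$, and every sequence $\omega_j\to\omega$,
\begin{equation}\label{eq:close}
\cA_{T_j}F(\omega_j)-\cA_{T_j}F(\omega)\longrightarrow0 .
\end{equation}
By Skorokhod's representation theorem \cite[Theorem 6.7]{Billingsley}, there are random points $\omega_j$ and $\omega$, with laws $\nu_j$ and $\lambda\otimes\mu_G$, such that $\omega_j\to\omega$ almost surely. Take expectations in \eqref{eq:close}, using bounded convergence. The first term has expectation $\int\cA_{T_j}F\dd\nu_j$. The second has expectation exactly $\langle F\rangle$, since $\mu_G$ is $G$-invariant.
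\end{proof}

\section{The basic lemma}\label{sec:basic}

For the first step of the induction we need the nilpotent elements
\[
Y_0(s)=\Ad\big(u(-\varphi(s))\big)N_0(s)\in\mathfrak h\qquad(s\in\Omega).
\]
Each of them has a nonzero component in every factor of $\mathfrak h$.

\begin{lemma}\label{lem:basic}
Let $V$ be a finite dimensional representation of $H$. If $v\in V$ is fixed by $\exp(\R Y_0(s))$ for every $s\in\Omega$, then $v$ is fixed by $H$.
\end{lemma}

\begin{proof}
Write $V=V^-\oplus V^0\oplus V^+$ according to the signs of the weights of $d(t)$. Put $v(s)=u(\varphi(s))v$ for $s\in I$. If $s\in\Omega$, then $v(s)$ is fixed by $\exp(\R N_0(s))$.

Fix $s\in\Omega$, and use \eqref{eq:arcs} with $\theta=0$, $r=1$ and $s-h$ in place of $s$. Here $\theta'=\min\eta_i$ and $a_{\theta'}(t)=d(\theta't)$, so
\[
d(\theta't)\,v(s)=\beta_t(1,s-h)\,v(s-h).
\]
The right side stays bounded as $t\to+\infty$. Hence $v(s)\in V^-\oplus V^0$ for all $s\in\Omega$, and by analyticity for all $s\in I$.

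Let $w$ be the $V^0$-component of $v(s_0)$. Take $s\in I$ with $y=\varphi(s)-\varphi(s_0)\in E^\times$. Since $v(s)=u(y)v(s_0)$, formula \eqref{eq:bruhat} gives
\[
J(y)\,u^-(y\inv)\,v(s_0)=u^-(-y\inv)\,v(s).
\]
An element of $u^-(E)$ changes a vector of $V^-\oplus V^0$ only by a vector of $V^-$. So the right side lies in $V^-\oplus V^0$, and $u^-(y\inv)v(s_0)\in w+V^-$. As $J(y)$ reverses the signs of the weights, we also have $u^-(y\inv)v(s_0)\in V^0\oplus V^+$. Therefore
\[
u^-(y\inv)\,v(s_0)=w .
\]
Comparing two values of $s$, we see that $u^-(\zeta)w=w$ for every vector $\zeta$ in \eqref{eq:span}. The set of $\zeta\in E$ with this property is the kernel of the linear map $\zeta\mapsto(\log u^-(\zeta))w$, so it is all of $E$. In particular $v(s_0)=w$.

Now $w$ is fixed by $u^-(E)$ and by every $d(t)$. For any $y\in E^\times$, formula \eqref{eq:key} gives
\[
u(Ty)\,w=d(\log T)\,u(y/T)\,w=u^-(T\inv y\inv)\,J(y)\,w .
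\]
The left side is a polynomial in $T$, and the right side is bounded as $T\to+\infty$. So both are constant, and $u(y)w=w$. Since $u(E^\times)$ and $u^-(E)$ generate $H$, the vector $w$ is fixed by $H$. Finally, $v=u(-\varphi(s_0))w=w$.
\end{proof}

\begin{corollary}\label{cor:generate}
The only subalgebra of $\mathfrak h$ that contains $Y_0(\Omega)$ is $\mathfrak h$.
\end{corollary}

\begin{proof}
Let $\mathfrak f$ be such a subalgebra, of dimension $m$. The groups $\exp(\R Y_0(s))$ act unipotently on $\bigwedge^m\mathfrak h$ and preserve the line $\bigwedge^m\mathfrak f$, so they fix this line pointwise. By Lemma~\ref{lem:basic}, so does $H$. Thus $\mathfrak f$ is an ideal. It projects nontrivially to each of the $k$ simple factors of $\mathfrak h$, so $\mathfrak f=\mathfrak h$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu_{\theta,t}$ be the image of $\lambda$ under the map
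\[
\Omega\to\Omega\times X,\qquad s\mapsto\big(s,\,a_\theta(t)u(\varphi(s))x\big).
\]
We show by induction that for every positive $\theta\in\Theta$,
\begin{equation}\label{eq:claim}
\nu_{\theta,t}\longrightarrow\lambda\otimes\mu_G\quad\text{weakly as }t\to+\infty .
\end{equation}
The theorem follows on taking $\theta=\max\eta_i$, projecting to $X$, and summing over the finitely many intervals $\Omega$. Since the limit in \eqref{eq:claim} is a probability measure, it suffices to test against $f\in C_c(\Omega\times X)$.

Let $\theta<\theta'$ be consecutive in $\Theta$, and assume \eqref{eq:claim} for $\theta$ if $\theta>0$. Take $T$, $h$ and $\beta$ from Proposition~\ref{prop:arcs}, and form $\cA_T$ with $N=N_\theta$. Put
\[
F(r,s,z)=f(s,\beta(r,s)z).
\]
Then $F\in C_c([1,2]\times\Omega\times X)$, and $\langle F\rangle=\int f\dd(\lambda\otimes\mu_G)$ by the invariance of $\mu_G$.

For large $t$ we may replace $s$ by $s+h$ in the integral defining $\int f\dd\nu_{\theta',t}$, and then average over $r\in[1,2]$. Only $s$ in a fixed compact subset of $\Omega$ contributes. So Proposition~\ref{prop:arcs} and the uniform continuity of $f$ give
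\begin{align*}
\int f\dd\nu_{\theta',t}
&=\int_1^2\!\!\int f\big(s+h,\,a_{\theta'}(t)u(\varphi(s+h))x\big)\dd\lambda(s)\dd r\\
&=\int\cA_TF\dd\nu_{\theta,t}+o(1).
\end{align*}
Since $T\to+\infty$ with $t$, it remains to show that the last integral tends to $\langle F\rangle$. If $\theta>0$, this is Corollary~\ref{cor:stable}, applied along an arbitrary sequence $t_j\to+\infty$.

If $\theta=0$, the integral is $\int\cA_TF(s,u(\varphi(s))x)\dd\lambda(s)$, and
\[
\exp(\tau N_0(s))\,u(\varphi(s))\,x=u(\varphi(s))\exp(\tau Y_0(s))\,x .
\]
Apply Lemma~\ref{lem:family} to $Y_0:\Omega\to\mathfrak g$, obtaining a group $L$. Corollary~\ref{cor:generate}, applied to $\mathfrak l\cap\mathfrak h$, shows that $H\subset L$. The closed orbit $Lx$ then contains the dense set $Hx$, so $L=G$. By the lemma and the invariance of $\mu_G$ under $u(\varphi(s))$, for almost every $s\in\Omega$ we have
\[
\cA_TF\big(s,u(\varphi(s))x\big)\longrightarrow\int_1^2\!\!\int F(r,s,z)\dd\mu_G(z)\dd r\qquad(T\to+\infty).
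\]
Integrating in $s$, by bounded convergence, gives the limit $\langle F\rangle$. This proves \eqref{eq:claim} for $\theta'$ and completes the induction.
\end{proof}

\begin{remark}\label{rmk:disconnected}
Apart from the connectedness of $X$, the density of $Hx$ was used only to see that $L=G$. Under the other reading in Remark~\ref{rmk:components}, the group $L$ contains the identity component of $H$. Finitely many translates of the closed submanifold $Lx$ then cover $X$, and again $L=G$.
\end{remark}

\begin{thebibliography}{AGM26}

\bibitem[AGM26]{AGM}
G.~Aggarwal, A.~Ghosh and J.~Marklof, \emph{Fine-scale statistics for $\mathbb{Q}^n$}, arXiv:2606.09591.

\bibitem[Bil99]{Billingsley}
P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, New York, 1999.

\bibitem[DM93]{DM}
S.~G. Dani and G.~A. Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, I.~M. Gelfand Seminar, Adv. Soviet Math. \textbf{16}, Part 1, Amer. Math. Soc., 1993, 91--137.

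\bibitem[Rat91a]{Ratner1}
M.~Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. (2) \textbf{134} (1991), 545--607.

\bibitem[Rat91b]{Ratner2}
M.~Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.

\bibitem[Sha09a]{Shah1}
N.~A. Shah, \emph{Limiting distributions of curves under geodesic flow on hyperbolic manifolds}, Duke Math. J. \textbf{148} (2009), 251--279.

\bibitem[Sha09b]{Shah2}
N.~A. Shah, \emph{Asymptotic evolution of smooth curves under geodesic flow on hyperbolic manifolds}, Duke Math. J. \textbf{148} (2009), 281--304.

\bibitem[Sha09c]{Shah3}
N.~A. Shah, \emph{Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation}, Invent. Math. \textbf{177} (2009), 509--532.

\bibitem[SY16]{ShahLYang}
N.~A. Shah and L.~Yang, \emph{Equidistribution of curves in homogeneous spaces and Dirichlet's approximation theorem for matrices}, arXiv:1606.00152.

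\bibitem[SY18]{ShahPYang}
N.~A. Shah and P.~Yang, \emph{Limit distributions of expanding translates of shrinking submanifolds and non-improvability of Dirichlet's approximation theorem}, arXiv:1809.05570.

\bibitem[Shi25]{Shin}
Y.~Shin, \emph{Equidistribution of expanding translates of smooth curves in homogeneous spaces under the action of a product of $\SO(n,1)$'s}, arXiv:2511.04799.

\bibitem[Yan13]{LYang1}
L.~Yang, \emph{Expanding curves in $\mathrm{T}^1(\mathbb{H}^n)$ under geodesic flow and equidistribution in homogeneous spaces}, arXiv:1303.6023.

\bibitem[Yan17]{LYang2}
L.~Yang, \emph{Equidistribution of expanding translates of curves in homogeneous spaces with the action of $(\SO(n,1))^k$}, arXiv:1706.01051.

\bibitem[Yan20]{PYang}
P.~Yang, \emph{Equidistribution of expanding translates of curves and Diophantine approximation on matrices}, Invent. Math. \textbf{220} (2020), 909--948.

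\end{thebibliography}

\end{document}
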